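\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title[Patterns of length three in inversion sequences]{The generating functions of inversion sequences avoiding a pattern of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

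\begin{abstract}
For each of the thirteen patterns of length three, we decide whether the inversion sequences avoiding it have a rational, algebraic, D-finite or D-algebraic generating function. For the patterns $201$ and $210$ we find this function explicitly, in terms of the Eisenstein series of weight four. It is D-algebraic but not D-finite, and its coefficients are asymptotic to an explicit multiple of $(27/2)^nn^{-1-2\pi/\arccos(1/4)}$. For the pattern $120$ we prove that the number of avoiders of length $n$ is $(27/2)^n\exp(-(1+o(1))(\pi^2n\log^2n)^{1/3})$, and we deduce that their generating function satisfies no algebraic differential equation.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{inversion sequences} of length $n$ are the elements of
$$
\I_n:=\{(e_1,e_2,\ldots,e_n)\in\N^n: e_i<i\text{ for all $i$}\},\qquad \N=\{0,1,2,\ldots\}.
$$
They are the standard codes for permutations of $n$ letters. A word on $\N$ \emph{avoids} a pattern $P$ if none of its subsequences is order isomorphic to $P$. We write $\I_n(P)$ for the set of $P$-avoiding elements of $\I_n$, and put
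$$
F_P(t):=\sum_{n\geq0}|\I_n(P)|\,t^n.
$$

For permutations, every pattern of length three leads to the Catalan numbers. For inversion sequences a pattern may have repeated letters, so there are thirteen patterns of length three. Their enumeration is the problem with which Corteel, Martinez, Savage and Weselcouch~\cite{cor} and Mansour and Shattuck~\cite{ms} began the subject. Together these two papers contain the following results.

\begin{theorem}[\cite{cor,ms}]\label{thm:old}
For $P=000,001,011,012,021$ and $n\geq1$, the sets $\I_n(P)$ are counted respectively by the Euler up-down numbers $E_{n+1}$, the powers $2^{n-1}$, the Bell numbers, the Fibonacci numbers of odd index and the large Schr\"oder numbers. Moreover,
$$
F_{102}=1+(t-t^2)F_{102}^3,\qquad F_{101}=F_{110},\qquad F_{201}=F_{210}.
$$
\end{theorem}

Lin and Kim~\cite{lk} explained the Schr\"oder case by a bijection from $\I_n(021)$ to the $(2413,4213)$-avoiding permutations that carries six set-valued statistics. They also found a cubic equation for the refinement of $F_{021}$ by ascents and distinct entries. Many classes that avoid several patterns at once have since been enumerated, see for instance~\cite{mmz,mar,pan,tes}. In particular, Pantone~\cite{pan} showed that avoiding both $201$ and $210$ gives an algebraic series. Less is known about the seven single patterns
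$$
010,\quad100,\quad101,\quad110,\quad120,\quad201,\quad210.
$$
Their avoiders can be counted by multivariate recurrences~\cite{cor,ms,tes}. To our knowledge, however, none of their generating functions has been found or classified. Among them are three of the six patterns with distinct letters, for which we know of no proved asymptotic formula.

In this paper we complete the classification. A series $F(t)$ is \emph{D-finite} if it satisfies a nonzero linear differential equation with polynomial coefficients. Equivalently, its coefficients satisfy a linear recurrence with polynomial coefficients. It is \emph{D-algebraic} if $t,F,F',\ldots,F^{(r)}$ satisfy a nonzero polynomial equation for some $r$. Algebraic series are D-finite, and D-finite series are D-algebraic.

\begin{theorem}\label{thm:main}
Let $P$ be a pattern of length three. Then $F_P(t)$ is
\begin{itemize}
\item rational, if $P\in\{001,012\}$;
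\item algebraic but not rational, if $P\in\{021,102\}$;
\item D-algebraic but not D-finite, if $P\in\{201,210\}$;
\item not D-algebraic, if $P\in\{000,010,011,100,101,110,120\}$.
\end{itemize}
\end{theorem}

The first two items follow from Theorem~\ref{thm:old}. The cases $011$ and $000$ reduce to known theorems on the Bell and Euler numbers~\cite{adh,bdr,kla}. The other seven cases are new. For the three with distinct letters we prove much more, starting with an exact solution for $201$ and $210$.

Put $\rho:=2/27$. For $0<t<\rho$, the cubic
$$
D(X):=4X^3+(1-8t)X^2+2t^2X+t^4
$$
has three real roots $X_3<X_2<X_1<0$. Define
\begin{equation}\label{eq:omega}
\omega_1:=2\int_{-\infty}^{X_3}\frac{dX}{\sqrt{-D(X)}},\qquad
\omega_2:=2\int_{X_1}^{\infty}\frac{dX}{\sqrt{D(X)}},\qquad
\omega_3:=\int_{t}^{\infty}\frac{dX}{\sqrt{D(X)}},
\end{equation}
and let $\E(q):=1+240\sum_{k\geq1}k^3q^k/(1-q^k)$ be the Eisenstein series of weight four.

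\begin{theorem}\label{thm:210}
For $0<t<\rho$,
\begin{equation}\label{eq:exact}
F_{201}(t)=F_{210}(t)=\frac{1}{240\,t^3}\left(1+224t+40t^2-\Big(\frac{2\pi}{\omega_1}\Big)^4\E\big(\e^{-2\pi\omega_3/\omega_1}\big)\right).
\end{equation}
Let $\nu:=2\pi/\arccos(1/4)=4.76679\ldots$. Then, as $n\to\infty$,
\begin{equation}\label{eq:asy210}
|\I_n(201)|=|\I_n(210)|\sim\frac{675\,\nu^4}{8\,|\Gamma(-\nu)|}\Big(\frac{64}{675}\Big)^{\nu}\Big(\frac{27}{2}\Big)^n n^{-1-\nu}.
\end{equation}
\end{theorem}

The constant factor in~\eqref{eq:asy210} is about $9.973$. The growth rate, the exponent and this constant agree with numerical estimates of Kot\v{e}\v{s}ovec~\cite{oeis}. The pattern $120$ has the same growth rate, but its subexponential factor is of a different kind.

\begin{theorem}\label{thm:120}
As $n\to\infty$,
$$
|\I_n(120)|=\Big(\frac{27}{2}\Big)^n\exp\Big(-\big(\pi^{2/3}+o(1)\big)\,n^{1/3}(\log n)^{2/3}\Big).
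$$
\end{theorem}

These results may be compared with two developments in pattern avoidance:
\begin{itemize}
\item Garrabrant and Pak~\cite{gp} disproved the Noonan--Zeilberger conjecture, that finitely many forbidden permutation patterns always give a D-finite series, using patterns of length $80$. Zinn-Justin~\cite{zj} recently showed that two patterns of length four suffice. For inversion sequences, one permutation pattern of length three is enough.
\item Stretched exponential factors have been predicted from numerical data for $1324$-avoiding permutations~\cite{cgz} and for $120$-avoiding ascent sequences~\cite{cceg}. Theorem~\ref{thm:120} proves such a factor, with its constant. Unlike the factor found for compacted trees in~\cite{efw}, it involves a logarithm.
\end{itemize}

We prove Theorem~\ref{thm:210} in Section~\ref{sec:210} by solving a functional equation on an elliptic curve. In Section~\ref{sec:120} we encode $120$-avoiding sequences by weighted paths and prove Theorem~\ref{thm:120}. Section~\ref{sec:trans} gives a growth lemma for D-algebraic series and two applications, which finish the proof of Theorem~\ref{thm:main}. Some questions are raised in Section~\ref{sec:fin}.

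%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The patterns $201$ and $210$}\label{sec:210}

\subsection{A functional equation}
Fix $P\in\{201,210\}$ and write $F=F_P$. We grow a sequence by appending entries, as in the recurrences of~\cite{cor,ms}.

\begin{Def}
Let $e\in\I_n(P)$ have largest entry $m$, where $m=0$ if $n=0$. A value $a\in\{0,\ldots,n\}$ is \emph{available} if $(e_1,\ldots,e_n,a)$ avoids $P$. The \emph{label} of $e$ is $(i,j)$, where $i=n-m$ and $j$ is the number of available values less than $m$. Let $G(u,v)$ be the sum of $t^nu^iv^j$ over all $P$-avoiding inversion sequences, so that $F=G(1,1)$.
\end{Def}

\begin{lemma}\label{lem:tree}
For both patterns,
\begin{equation}\label{eq:G}
\Big(1-\frac{tu^2}{u-v}-\frac{tuv}{v-1}\Big)G(u,v)=1-\frac{tuv}{u-v}G(v,v)-\frac{tuv}{v-1}G(u,1).
\end{equation}
The series $G$ does not depend on $P$, and it converges when $16|t|\max(1,|u|,|v|)<1$.
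\end{lemma}

\begin{proof}
The empty sequence has label $(0,0)$. Suppose that $e$ has label $(i,j)$. Each value $m+d$ with $0\leq d\leq i$ is available. Appending it forbids no new value, so it produces the label $(i+1-d,j+d)$.

Now append an available value $a<m$. If $P=210$, this forbids the values less than $a$. If $P=201$, it forbids the values strictly between $a$ and $m$. In both cases, the $j$ choices of $a$ produce the labels $(i+1,1),\ldots,(i+1,j)$. Hence $G$ is independent of $P$, and
$$
G(u,v)=1+tu\,\frac{uG(u,v)-vG(v,v)}{u-v}+tuv\,\frac{G(u,v)-G(u,1)}{v-1},
$$
which is~\eqref{eq:G}.

A $210$-avoiding word is a union of two weakly increasing subsequences, namely its weak left-to-right maxima and its other entries. There are at most $2^{n+k}$ weakly increasing words of length $k$ on $n$ letters. Thus $|\I_n(P)|\leq2^n\cdot2^{3n}$. Since $i+j\leq n$, convergence follows.
\end{proof}

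\subsection{The exact solution}
We solve~\eqref{eq:G} by the method of decoupling functions and invariants, which Bernardi, Bousquet-M\'elou and Raschel~\cite{bbr} developed for quadrant walks from ideas of Tutte. The elliptic parametrization of a kernel goes back to Malyshev, see~\cite{fim}. Define
$$
K(x,y):=(y+t)(x^2+y)-xy(1+y)
$$
and
$$
R(x):=\frac{tx^2}{1-x}\,G\Big(\frac1{1-x},\frac1{1-x}\Big),\qquad
S(y):=\frac{y(y+t)}{1+y}\,G\Big(\frac{y+t}{t(1+y)},1\Big).
$$
If $0<t<1/40$, then by Lemma~\ref{lem:tree} the function $R$ is holomorphic for $|x|<1/2$, and $S$ is holomorphic for $|y|<1/40$. Define also
$$
f(x):=x^2-x+tx-\frac tx+\frac{t^2}{x^2},\qquad g(y):=y+\frac{t^2}{y}+w(1-w),\quad\text{where } w:=\frac{(1-t)y}{y+t}.
$$

\begin{lemma}\label{lem:dec}
Let $0<t<1/40$, $0<|x|<1/2$ and $0<|y|<1/40$. If $K(x,y)=0$, then
$$
R(x)+S(y)=xy=f(x)+g(y).
$$
\end{lemma}

\begin{proof}
Put $U=(y+t)/(1+y)$, $u=U/t$ and $v=1/(1-x)$. The equation $K=0$ says that $U(x^2+y)=xy$. In particular $U\neq0$, and
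$$
t=U(1+y)-y=U(1-x)(1-y/x).
$$
It follows that $u/(u-v)=x/y$. Also $v/(v-1)=1/x$. So the coefficient of $G(u,v)$ in~\eqref{eq:G} is $1-Ux/y-U/x=0$. Multiplying the right side of~\eqref{eq:G} by $xy$ gives the first equality.

Next, $w=y/U-y=x+(1-x)y/x$. Dividing $K=0$ by $xy$ gives $1-w=t/x+tx/y$. Therefore
$$
w(1-w)=2t-tx+\frac{tx^2}{y}+t\,\frac{(1-x)y}{x^2}.
$$
Dividing $K=0$ by $y$ and by $x^2y$ gives
$$
\frac{tx^2}{y}=xy+x-x^2-y-t,\qquad \frac{(1-x)y}{x^2}=\frac1x-1-\frac ty-\frac t{x^2}.
$$
Substituting these two expressions yields the second equality.
\end{proof}

We now parametrize the curve $K=0$. From
$$
s^6D(-t^2/s^2)=t^4\big(s(1-s)^2-2t\big)\big(s(1+s)^2+2t\big)
$$
we see that, for $0<t<\rho$, the roots of $D$ are the numbers $-t^2/s^2$, where $s$ runs over the three positive solutions of $s(1-s)^2=2t$. Let $\wp$ be the Weierstrass function of the lattice $\ii\omega_1\Z+\omega_2\Z$. By~\eqref{eq:omega}, the function
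$$
X(z):=\wp(z)-\frac{1-8t}{12}
$$
satisfies $X'^2=D(X)$. Comparison with $\wp'^2=4\wp^3-g_2\wp-g_3$ gives
\begin{equation}\label{eq:inv}
12g_2=1-16t+40t^2,\qquad \Delta:=g_2^3-27g_3^2=t^5(1-t)^2(2-27t).
\end{equation}
Since $D(t)=t^2(1-t)^2$ and $0<\omega_3<\omega_2/2$, we have $X(\omega_3)=t$ and $X'(\omega_3)=-t(1-t)$.

We use three classical facts about elliptic functions, see~\cite{lang}. First, for any $\omega>0$,
\begin{equation}\label{eq:g2}
12g_2(\ii\omega_1\Z+\omega\Z)=\Big(\frac{2\pi}{\omega_1}\Big)^4\E\big(\e^{-2\pi\omega/\omega_1}\big)=\Big(\frac{2\pi}{\omega}\Big)^4\E\big(\e^{-2\pi\omega_1/\omega}\big).
\end{equation}
Second, $\Delta/(12g_2)^3$ is the reciprocal of the modular invariant. It is given by a fixed convergent series $Q+O(Q^2)$, where $Q$ may be either $\e^{-2\pi\omega_2/\omega_1}$ or $\e^{-2\pi\omega_1/\omega_2}$, provided it is small. Third, if $Q=\e^{-2\pi\omega_2/\omega_1}$ is small and $\zeta=\e^{-2\pi z/\omega_1}$, then the Fourier expansion of $\wp$ gives
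\begin{equation}\label{eq:fourier}
\wp(z)=\Big(\frac{2\pi}{\omega_1}\Big)^2\Big(\frac1{12}+\frac{\zeta}{(1-\zeta)^2}+O(Q^{1/2})\Big)\qquad(0\leq\RE z\leq\omega_2/2).
\end{equation}

\begin{lemma}\label{lem:par}
The elliptic functions
$$
y(z):=-\frac{t^2}{X(z)},\qquad x(z):=\frac{y(z)(1+y(z))-y'(z)}{2(y(z)+t)}
$$
satisfy $K(x,y)=0$, $y(-z)=y(z)$ and $x(\omega_3-z)=x(z)$. As $t\to0$, we have $y=O(t^{3/2})$ and $x=O(t^{1/2})$ uniformly on the strip $|\RE z|\leq\omega_3/2$.
\end{lemma}

\begin{proof}
Clearly $y$ is even. We have $y'^2=t^4D(X)/X^4=y^2(1+y)^2-4y(y+t)^2$, which is the discriminant of $K$ as a polynomial in $x$. Thus $K(x,y)=0$ and $x(z)x(-z)=y(z)$.

Let us find the zeros of $x$ modulo the lattice. A pole of $y$ is not a zero of $x$, since $K/y^2$ would tend to $1$ there. As $K(0,y)=y(y+t)$, the only candidates are $0$ and $\pm\omega_3$. Near $0$ we have $y\sim-t^2z^2$ and $x\sim tz$. At $-\omega_3$ we have $y=-t$ and $y'=t(1-t)$, so $x$ has a simple pole there. By $x(z)x(-z)=y(z)$, it has a simple zero at $\omega_3$. So $x$ has order two and its zeros add up to $\omega_3$, which gives $x(\omega_3-z)=x(z)$.

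As $t\to0$, we have $X_1,X_2\to0$ and $X_3\to-1/4$. Hence $\omega_1\to2\pi$ and $\omega_2\to\infty$. By~\eqref{eq:inv} it follows that $Q=\e^{-2\pi\omega_2/\omega_1}=O(t^5)$, and then~\eqref{eq:g2} gives $(2\pi/\omega_1)^2=1-8t+O(t^2)$. So~\eqref{eq:fourier} becomes
$$
X(z)=(1+O(t))\frac{\zeta}{(1-\zeta)^2}+O(t^2).
$$
Taking $z=\omega_3$ shows that $\e^{-2\pi\omega_3/\omega_1}\sim t$. For $0\leq\RE z\leq\omega_3/2$ we therefore have $(1+o(1))\sqrt t\leq|\zeta|\leq1$, and so $|X(z)|\geq\sqrt t/5$ when $t$ is small. This proves the bound on $y$. The bound on $x$ follows, because $x^2-(y+w)x+y=0$ and $w=O(t^{1/2})$.
\end{proof}

\begin{proof}[Proof of formula~\eqref{eq:exact}]
First let $t>0$ be small. By Lemmas~\ref{lem:dec} and~\ref{lem:par},
$$
J(z):=S(y(z))-g(y(z))=f(x(z))-R(x(z))
$$
is meromorphic on a neighborhood of the strip $|\RE z|\leq\omega_3/2$, with period $\ii\omega_1$. The first expression shows that $J$ is even. The second shows that $J(\omega_3-z)=J(z)$ near the line $\RE z=\omega_3/2$. Hence $J(z-\omega_3)=J(z)$ near this line, and $J$ extends to an elliptic function for the new lattice $\ii\omega_1\Z+\omega_3\Z$.

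On the strip we have $|y|<t$, so the poles of $J$ come only from the term $-t^2/y=X(z)$. Therefore $J$ differs by a constant from the Weierstrass function of the new lattice. Let $\tilde g_2$ be the invariant $g_2$ of that lattice. Since $S(y)=tF(t)y+O(y^2)$ and $g(y)=t^2/y+y/t+O(y^2)$, we have
$$
J(z)=X(z)+\big(t-t^3F(t)\big)z^2+O(z^4).
$$
Comparing the coefficients of $z^2$ gives $\tilde g_2/20=g_2/20+t-t^3F(t)$. By~\eqref{eq:inv} and~\eqref{eq:g2}, this is~\eqref{eq:exact}.

The right side of~\eqref{eq:exact} is analytic on $(0,\rho)$, and $F$ has nonnegative coefficients. By Pringsheim's theorem, $F$ converges for $|t|<\rho$, and the formula holds on the whole interval.
\end{proof}

\subsection{The asymptotic formula}

\begin{proof}[Proof of formula~\eqref{eq:asy210}]
At $t=\rho$ the solutions of $s(1-s)^2=2t$ are $1/3$, $1/3$ and $4/3$. So $X_2=X_3=-4/81$ and $X_1=-1/324$. The integrals for $\omega_2$ and $\omega_3$ stay away from the double root, so they are holomorphic at $t=\rho$, whereas $\omega_1\to\infty$ as $t\to\rho$. At $t=\rho$, put $a^2=X_1-X_2=15/324$ with $a>0$. The substitution $X=X_2+a^2/\sin^2\phi$ gives
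$$
\omega_2(\rho)=\pi/a,\qquad\omega_3(\rho)=\phi_0/a,\qquad\text{where }\sin^2\phi_0=\frac{a^2}{\rho-X_2}=\frac38.
$$
Thus $\cos2\phi_0=1/4$. At $t=\rho$ we obtain $\omega_2/\omega_3=\nu$ and $t^{-3}(2\pi/\omega_3)^4=675\nu^4/8$.

Put $\eps=1-t/\rho$ and $\hat Q=\e^{-2\pi\omega_1/\omega_2}$. Then $\hat Q\to0$ as $t\to\rho$. Inverting the series $\Delta/(12g_2)^3=\hat Q+O(\hat Q^2)$ and using~\eqref{eq:inv}, we see that $\hat Q$ is holomorphic at $\rho$, with
$$
\hat Q=\frac{64}{675}\,\eps+O(\eps^2).
$$
By~\eqref{eq:g2}, the Eisenstein term in~\eqref{eq:exact} equals $(2\pi/\omega_3)^4\E(\hat Q^{\omega_2/\omega_3})$. Hence $F$ continues to a disc around $\rho$ slit along $t\geq\rho$. There it satisfies
\begin{equation}\label{eq:sing}
F(t)=A(t)-\frac{675}{8}\nu^4\Big(\frac{64}{675}\Big)^\nu\eps^\nu\,(1+o(1)),
\end{equation}
where $A$ is holomorphic at $\rho$. In particular $F(\rho)<\infty$, so $F$ is bounded on $|t|\leq\rho$.

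We claim that $F$ is analytic at every $t_0\neq\rho$ with $|t_0|=\rho$. Join $\rho/2$ to $t_0$ by a path that lies in $0<|t|<\rho$ except for its end point. We have $\Delta\neq0$ on this path. The number $\ii\omega_1$ belongs to a basis of periods of the curve $Y^2=D(X)$, and $\omega_3$ is an elliptic logarithm of its point $(t,t^2-t)$. So both continue analytically along the whole path, and $\omega_1$ does not vanish.

Put $\tau=\ii\omega_3/\omega_1$. As long as $\IM\tau>0$, formula~\eqref{eq:exact} remains valid and shows that $\E(\e^{2\pi\ii\tau})$ is bounded. If $\IM\tau$ reached $0$, then
$$
(\IM\tau)^2\,|\E(\e^{2\pi\ii\tau})|
$$
would tend to $0$. But this function of $\tau$ is $\mathrm{SL}_2(\Z)$-invariant, tends to infinity at the cusp, and vanishes only on the orbit of $\e^{2\pi\ii/3}$. So each component of a sufficiently low sublevel set is relatively compact in the upper half-plane, and a path inside it cannot approach the real axis. Hence $\IM\tau>0$ on the whole path, including $t_0$, and the claim follows.

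The transfer theorem~\cite[Theorem VI.4]{fs} now applies to~\eqref{eq:sing}. Since $\Gamma(-\nu)<0$, it gives~\eqref{eq:asy210}. This completes the proof of Theorem~\ref{thm:210}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The pattern $120$}\label{sec:120}

Throughout this section we write
$$
a_n:=\rho^n|\I_n(120)|,\qquad L:=\log n,\qquad N:=n^{2/3}L^{1/3},\qquad T=T(n):=n^{1/3}L^{2/3}.
$$
Note that $T/n=L/N$ and $T/N=\sqrt{L/N}$. We must show that $-\log a_n\sim\pi^{2/3}T$.

\subsection{Blocks and paths}
We cut a word at its records. Decompositions of this kind also underlie the recurrences in~\cite{tes}.

\begin{Def}
A \emph{block} of \emph{height} $d\geq1$ is a $120$-avoiding word on $\{0,\ldots,d\}$ that begins with $d$. Let $b(d,\ell)$ be the number of blocks of height $d$ and length $\ell$.
\end{Def}

\begin{lemma}\label{lem:block}
A word on $\N$ avoids $120$ if and only if it consists of $h_0\geq0$ zeros followed by $r\geq0$ blocks, where each block is raised by the sum of the heights of the earlier blocks. This decomposition is unique. Let the $i$-th block have height $d_i$ and length $\ell_i$, and put $h_i:=h_{i-1}+\ell_i-d_i$. Then the word is an inversion sequence if and only if
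\begin{equation}\label{eq:slack}
d_i\leq h_{i-1}\qquad(1\leq i\leq r).
\end{equation}
\end{lemma}

\begin{proof}
Cut a $120$-avoiding word before each positive entry that exceeds all earlier entries. Call these entries $m_1<\cdots<m_r$, and put $m_0=0$. An entry less than $m_{i-1}$ in the factor that starts with $m_i$ would form a $120$ with $m_{i-1}$ and $m_i$. So this factor is a block of height $m_i-m_{i-1}$, raised by $m_{i-1}$.

Conversely, in a word of the stated form the blocks start exactly at these cuts. Two entries in strictly decreasing order must lie in the same block, so the word avoids $120$. Finally, $h_{i-1}+m_{i-1}$ entries precede the $i$-th block, and $m_i$ is both its first and its largest entry. Thus the word is an inversion sequence exactly when $m_i\leq h_{i-1}+m_{i-1}$ for all $i$.
\end{proof}

\begin{example}
The sequence $(0,0,0,2,0,1,5,2,3,3,6,5)$ has the blocks $201$, $3011$ and $10$, and $(h_0,h_1,h_2,h_3)=(3,4,5,6)$.
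\end{example}

A \emph{path} is a sequence $(h_0;d_1,\ell_1;\ldots;d_r,\ell_r)$ of positive integers that satisfies~\eqref{eq:slack}. Its \emph{size} is $h_0+\sum\ell_i=h_r+\sum d_i$. Put
$$
w(d,\ell):=b(d,\ell)\,6^{-\ell}(4/9)^d,
$$
and give the path the \emph{weight}
\begin{equation}\label{eq:weight}
6^{-h_0}(4/9)^{h_r}\prod_{i=1}^rw(d_i,\ell_i).
\end{equation}
For a path of size $n$ this equals $\rho^n\prod b(d_i,\ell_i)$. So, for $n\geq1$, the number $a_n$ is the total weight of the paths of size $n$.

\begin{lemma}\label{lem:mgf}
We have $\sum_{d,\ell}w(d,\ell)=2/5$. Moreover, there are constants $c,C>0$ such that, for $d\geq1$ and $|\theta|\leq1/2$, the sum $M_d(\theta):=\sum_\ell w(d,\ell)\e^{\theta(\ell-d)}$ satisfies
$$
c\,d^{-3/2}\e^{d\Lambda(\theta)}\leq M_d(\theta)\leq C\,d^{-3/2}\e^{d\Lambda(\theta)},
$$
where
$$
\Lambda(\theta):=-\theta-2\log\frac{3-\e^\theta}{2}=\frac34\theta^2+O(\theta^3).
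$$
\end{lemma}

\begin{proof}
Let $B=\sum b(d,\ell)x^\ell y^d$. Count the $120$-avoiding words on $\{0,\ldots,d\}$, for all $d\geq0$, with $x$ marking the length and $y$ marking $d$. By Lemma~\ref{lem:block}, their generating function is $1/((1-x)(1-y)(1-B))$. A block is a letter $d\geq1$ followed by any such word. Hence
$$
B=\frac{x}{(1-x)(1-y)(1-B)}-\frac{x}{1-x}.
$$
Solving this quadratic equation gives
$$
B=\frac{1}{2(1-x)}\left(1-2x-\sqrt{\frac{(1-2x)^2-y}{1-y}}\right),
$$
which is equivalent to a formula of Burstein~\cite{bur}. The coefficient $B_d(x)$ of $y^d$ is a rational function without poles in $|x|<1/2$. Monotone convergence gives $B(1/6,4/9)=2/5$.

For $0<x<1/2$, put $y_0=(1-2x)^2$. Deforming Cauchy's integral onto the cut $[y_0,1]$ yields
$$
B_d(x)=\frac{1}{2\pi(1-x)}\int_{y_0}^1\sqrt{\frac{y-y_0}{1-y}}\,\frac{dy}{y^{d+1}}.
$$
By Laplace's method at the end point $y_0$, the ratio $B_d(x)/(d^{-3/2}y_0^{-d})$ lies between two positive constants, uniformly for $x$ in a compact subset of $(0,1/2)$. It remains to note that $M_d(\theta)=(4/9)^d\e^{-\theta d}B_d(\e^\theta/6)$.
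\end{proof}

\begin{remark}
Here is the idea behind Theorem~\ref{thm:120}. At level $h$, a path advances most cheaply by blocks of height close to $h$, and each of them costs a factor of about $h^{-1/2}$. Staying near level $h$ thus costs about $n(\log h)/(2h)$ in the exponent, while the cost of getting there and back is of order $h^2/n$. The two costs balance when $h$ is of order $N$.
\end{remark}

\subsection{The upper bound}

\begin{lemma}\label{lem:step}
Fix $\beta>0$, $\mu\geq0$ and a bounded continuous function $\psi\geq0$ on $[0,\infty)$ such that
\begin{equation}\label{eq:adm}
\xi\Big(\mu+\frac34\psi(\xi)^2\Big)<\frac13\qquad(0\leq\xi\leq\beta).
\end{equation}
Put $\lambda=\mu T/n$ and $\Psi(h)=T\int_0^{h/N}\psi(\xi)\,d\xi$. Then, for all large $n$ and all $1\leq h\leq\beta N$,
$$
\sum_{d\leq h}\sum_{\ell\geq1}w(d,\ell)\exp\big(\lambda\ell+|\Psi(h+\ell-d)-\Psi(h)|\big)\leq\frac9{10}.
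$$
\end{lemma}

\begin{proof}
All estimates below are uniform in $h$. Choose $\eps>0$ so that
$$
\xi\Big(\mu+\frac34(\psi(\xi)+\eps)^2\Big)\leq\frac13-2\eps\qquad(0\leq\xi\leq\beta).
$$
Choose $\delta>0$ so that $\psi(\xi')\leq\psi(\xi)+\eps$ whenever $\xi\leq\beta$ and $|\xi'-\xi|\leq\delta$.

Consider first the terms with $|\ell-d|>\delta N$. Both $\lambda$ and the Lipschitz constant of $\Psi$ tend to $0$. So, for any fixed $s\in(0,1/2]$ and large $n$, these terms contribute at most
$$
\e^{o(N)-s\delta N/2}\sum_{d\leq\beta N}\big(M_d(s)+M_d(-s)\big).
$$
Since $\Lambda(\pm s)=O(s^2)$, this is $o(1)$ when $s$ is small enough.

Put $\theta=(\psi(h/N)+\eps)\sqrt{L/N}$. In the remaining terms, $|\Psi(h+\ell-d)-\Psi(h)|\leq\theta|\ell-d|$. Using $\e^{|z|}\leq\e^z+\e^{-z}$ for real $z$, we bound their contribution by $\Sigma_++\Sigma_-$, where
$$
\Sigma_\pm:=\sum_{d\leq h}\e^{\lambda d}M_d(\lambda\pm\theta).
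$$
As $\lambda=\mu L/N$, we have
$$
\lambda+\Lambda(\lambda\pm\theta)=\frac LN\Big(\mu+\frac34(\psi(h/N)+\eps)^2+o(1)\Big).
$$
By Lemma~\ref{lem:mgf}, the $d$-th term of $\Sigma_\pm$ is therefore $O(d^{-3/2}n^{1/3-\eps})$. So the terms with $d>N/L$ add up to $O(\sqrt{L/N}\,n^{1/3-\eps})=o(1)$. For $d\leq N/L$ the $d$-th term is $O(d^{-3/2})$, and for fixed $d$ it tends to $M_d(0)$. Dominated convergence gives $\Sigma_\pm\leq2/5+o(1)$. The whole sum is thus at most $4/5+o(1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:120}]
We sort the paths of size $n$ by $H:=\max_ih_i$. Take $\beta,\mu,\psi$ as in Lemma~\ref{lem:step}, and let $0\leq\alpha\leq\beta$. Since $\Psi$ is weakly increasing, a path with $\alpha N\leq H\leq\beta N$ satisfies
$$
\sum_{i=1}^r\big(\lambda\ell_i+|\Psi(h_i)-\Psi(h_{i-1})|\big)\geq\mu T+2\Psi(\alpha N)-\lambda h_0-\Psi(h_0)-\Psi(h_r).
$$
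For large $n$ we also have $6^{-h_0}(4/9)^{h_r}\e^{\lambda h_0+\Psi(h_0)+\Psi(h_r)}\leq2^{-h_0}$. Hence the weight of the path is at most
$$
\e^{-\mu T-2\Psi(\alpha N)}\,2^{-h_0}\prod_{i=1}^rw(d_i,\ell_i)\e^{\lambda\ell_i+|\Psi(h_i)-\Psi(h_{i-1})|}.
$$
Sum over the steps from the last to the first by Lemma~\ref{lem:step}, and then over $r$ and $h_0$. The total weight of these paths is at most
\begin{equation}\label{eq:slice}
10\exp\Big(-T\Big(\mu+2\int_0^\alpha\psi(\xi)\,d\xi\Big)\Big).
\end{equation}

For the paths with $H>30N$, take $\beta=30$, $\mu=0$ and $\psi=1/10$, which satisfy~\eqref{eq:adm}. Let $k$ be the first index with $h_k>30N$. Then $\Psi(h_0)+\sum_{i\leq k}|\Psi(h_i)-\Psi(h_{i-1})|\geq3T$. We sum over the steps after the $k$-th using $\sum w=2/5$, and over the first $k$ steps as above. These paths thus have total weight $O(\e^{-3T})$. This is negligible, because $3>\pi^{2/3}$.

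Now fix a small $\eta>0$ with $30/\eta\in\N$. For $\beta\in\{\eta,2\eta,\ldots,30\}$, take
$$
\alpha=\beta-\eta,\qquad\mu=\frac{1-\eta}{3\beta},\qquad\psi(\xi)=\frac{2(1-\eta)}{3}\sqrt{\frac{1}{\max(\xi,\eta)}-\frac1\beta}\quad(\xi\leq\beta),
$$
and $\psi(\xi)=0$ for $\xi>\beta$. The left side of~\eqref{eq:adm} is then at most $(1-\eta)/3$. We have $\int_0^\beta\sqrt{1/\xi-1/\beta}\,d\xi=\pi\sqrt\beta/2$, and any interval of length $\eta$ contributes at most $2\sqrt\eta$ to this integral. Therefore
$$
\mu+2\int_0^\alpha\psi(\xi)\,d\xi\geq\frac{1-\eta}{3}\Big(\frac1\beta+2\pi\sqrt\beta\Big)-6\sqrt\eta\geq(1-\eta)\pi^{2/3}-6\sqrt\eta,
$$
by the inequality of arithmetic and geometric means. Add the finitely many bounds~\eqref{eq:slice} and let $\eta\to0$. We obtain $\liminf(-\log a_n)/T\geq\pi^{2/3}$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:local}
There are constants $c_0,C_0>0$ such that, for all large $d$ and all real $j$ with $|j|\leq d^{2/3}$,
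$$
\sum_{\ell:\,|\ell-d-j|\leq C_0\sqrt d}w(d,\ell)\geq c_0\,d^{-3/2}\exp\Big(-\frac{j^2}{3d}-\frac{C_0|j|}{\sqrt d}\Big).
$$
\end{lemma}

\begin{proof}
We use Cram\'er's change of measure. Put $\theta=2j/(3d)$, give $\ell$ the probability $w(d,\ell)\e^{\theta(\ell-d)}/M_d(\theta)$, and let $Z=(\ell-d-j)/\sqrt d$. For $\theta'=O(d^{-1/3})$ we have $d\Lambda(\theta')=\frac34d\theta'^2+O(1)$. So Lemma~\ref{lem:mgf} gives
$$
\mathbb{E}\,\e^{\pm Z}=\e^{\mp j/\sqrt d}\,\frac{M_d(\theta\pm d^{-1/2})}{M_d(\theta)}=O(1).
$$
By Markov's inequality, there is an absolute constant $C_0$ such that $|Z|\leq C_0$ with probability at least $1/2$. The sum in the lemma is then at least $\frac12M_d(\theta)\exp(-\theta j-C_0|\theta|\sqrt d)$. Since $\frac34d\theta^2-\theta j=-j^2/(3d)$, the result follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:120}]
Fix $0<\eps<1/10$, and put
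$$
m=\big\lfloor2(\pi^2n/L)^{1/3}\big\rfloor,\qquad H_k=\frac{2n}{m}\sin^2\frac{\pi k}{m},\qquad k_0=\lceil n^{1/10}\rceil.
$$
Then $\sum_{k=0}^{m-1}H_k=n$ and $H_{k_0}\sim Ln^{1/5}/4$. Uniformly for $k_0\leq k<m-k_0$, we have $H_{k_0}\leq H_k=O(N)$ and $H_{k+1}/H_k\to1$, as well as
\begin{equation}\label{eq:incr}
\frac{(H_{k+1}-H_k)^2}{H_k}=(4+o(1))\big(\sqrt{H_{k+1}}-\sqrt{H_k}\big)^2=L\Big(\cos^2\frac{\pi k}{m}+o(1)\Big).
\end{equation}

We build paths that follow the numbers $H_k$. For convenience, index their levels as $h_{k_0},\ldots,h_{m-k_0}$. Start from $h_{k_0}=\lceil H_{k_0}\rceil$, and require $|h_k-H_k|\leq C_0\sqrt{H_k}$ for all $k$. Given $h_k$, put $j=H_{k+1}-h_k$, and allow any next step $(d,\ell)$ with
$$
(1-2\eps)H_k\leq d\leq(1-\eps)H_k,\qquad|\ell-d-j|\leq C_0\sqrt d.
$$
For large $n$ we have $d\leq h_k$ and $d\leq H_{k+1}$. So~\eqref{eq:slack} holds, and $h_{k+1}$ meets our requirement. By~\eqref{eq:incr}, we have $j^2/H_k=L(\cos^2(\pi k/m)+o(1))$, and in particular $|j|\leq d^{2/3}$. The sum of $d^{-3/2}$ over the allowed $d$ is at least $n^{-1/3-o(1)}$. By Lemma~\ref{lem:local}, the sum of $w(d,\ell)$ over the allowed steps is at least
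$$
\exp\Big(-\frac L3\Big(1+\frac{\cos^2(\pi k/m)}{1-2\eps}+o(1)\Big)\Big).
$$
The two boundary factors in~\eqref{eq:weight} are $\e^{-O(Ln^{1/5})}=\e^{-o(T)}$. Also $\sum_{k=0}^{m-1}\cos^2(\pi k/m)=m/2$ and $mL/2\sim\pi^{2/3}T$. So our paths have total weight at least $\exp(-(\pi^{2/3}+o(1))T/(1-2\eps))$.

The size of such a path is its last level plus the sum of its heights $d$, so it lies in $[(1-3\eps)n,n]$. Hence, for each $n\geq n_0(\eps)$, some integer $n'$ in this interval satisfies
\begin{equation}\label{eq:nprime}
-\log a_{n'}\leq\frac{\pi^{2/3}}{1-3\eps}\,T(n).
\end{equation}

To reach the size $n$ exactly, note that $a_n\geq a_{n'}a_{n-n'}$. Indeed, an element of $\I_{n'}(120)$, followed by an element of $\I_{n-n'}(120)$ raised by $n'$, belongs to $\I_n(120)$. Apply~\eqref{eq:nprime} to the remainder $n-n'\leq3\eps n$, and repeat until the remainder is less than $n_0(\eps)$. After $i$ rounds the value of $T$ is at most $(3\eps)^{i/3}T(n)$. Thus
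$$
-\log a_n\leq\frac{\pi^{2/3}\,T(n)}{(1-3\eps)\big(1-(3\eps)^{1/3}\big)}+O_\eps(1).
$$
Letting $\eps\to0$ completes the proof of Theorem~\ref{thm:120}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A growth lemma and two applications}\label{sec:trans}

Maillet~\cite{mai} proved that the coefficients of a D-algebraic series are bounded by $A^kk!^s$ for some $A$ and $s$. The optimal exponent is governed by a Newton polygon, as shown by Ramis~\cite{ram} for linear equations and by Malgrange~\cite{mal} for nonlinear ones. The next lemma belongs to this circle of ideas. We prove it in the form that we need.

\begin{lemma}\label{lem:gev}
Let $s>0$, and let $f=\sum_{k\geq0}f_kz^k\in\C[[z]]$ be D-algebraic. If
$$
\eps_k:=\big(|f_k|/k!^s\big)^{1/k}\longrightarrow0,
$$
then there are $\delta>0$ and $A>0$ such that $|f_k|\leq A^kk!^{s-\delta}$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $\vartheta=z\,d/dz$. Choose a nonzero polynomial $\Pi(z,y_0,\ldots,y_r)$ that vanishes at $(z,f,\vartheta f,\ldots,\vartheta^rf)$ and has the least possible total degree $d$ in $y_0,\ldots,y_r$. Write
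$$
\frac{\partial\Pi}{\partial y_j}(z,f,\ldots,\vartheta^rf)=\sum_{i\geq0}c_{ij}z^i.
$$
By minimality, the $c_{ij}$ are not all zero. Among the pairs $(i,j)$ with $c_{ij}\neq0$ that maximize $j-si$, let $(a,b)$ be the one with the largest $i$. There is $\eta>0$ such that $j-si\leq b-sa-\eta$ for every other pair with $c_{ij}\neq0$ and $i\geq a$. Fix an integer $M>a$ with $sM/2>d(r+1)+sa$, and put $\delta=\min(s/2,\eta/(2M))$.

For large $k$, the coefficient of $z^k$ in $\Pi(z,f,\ldots,\vartheta^rf)$ is a sum of $O(k^d)$ terms. Each of them has the form $O(k^{rd})f_{k_1}\cdots f_{k_p}$, where $p\leq d$ and $0\leq k-\sum k_i\leq\deg_z\Pi$. At most one index in a term is at least $k-M$. The terms that have such an index add up to $\sum_{i\leq M}\sum_jc_{ij}(k-i)^jf_{k-i}$. Let $R_k$ be the sum of the other terms. Take $k=m+a$ and isolate $c_{ab}m^bf_m$. For large $m$ we get
\begin{equation}\label{eq:rec}
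|f_m|\leq C\Big(\sum_{l=1}^am^{-sl}|f_{m+l}|+\sum_{l=0}^{M-a}m^{sl-\eta}|f_{m-l}|+|R_{m+a}|\Big).
\end{equation}

For an integer $J\geq1$, define $W_k=\prod_{i=1}^ki^s\min(i,J)^{-\delta}$. Since $\delta\leq s/2$, we have
\begin{equation}\label{eq:W}
W_k\geq1,\qquad W_kW_l\leq\binom{k+l}{k}^{-s/2}W_{k+l}.
\end{equation}
The numbers $(|f_k|/W_k)^{1/k}$ are at most $\eps_k\min(k,J)^\delta$, so they tend to $0$. Let $A_J$ be their maximum, attained at $k=m$. We claim that if $A_J\geq1$, then $m$ is bounded independently of $J$. No implied constant below depends on $J$.

Suppose that $A_J\geq1$ and that $m$ is large. We have $|f_m|=A_J^mW_m$ and $A_J\leq\eps_m\min(m,J)^\delta$. Thus, for $0\leq l\leq a$,
\begin{equation}\label{eq:up}
|f_{m+l}|\leq A_J^{m+l}W_{m+l}\leq\eps_m^l(m+a)^{sl}|f_m|.
\end{equation}
So the first sum in~\eqref{eq:rec} is $O(\eps_m|f_m|)$. For $0\leq l\leq M$ we have $|f_{m-l}|\leq(m-M)^{-(s-\delta)l}|f_m|$. So the second sum is $O(m^{-\eta/2}|f_m|)$.

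Finally, consider a term of $R_k$, where $k=m+a$. Adjoin the bounded number $k-\sum k_i$ to its indices, so that they add up to $k$. The largest index lies between $k/(d+1)$ and $k-M$. Hence~\eqref{eq:W} gives $W_{k_1}\cdots W_{k_p}\leq\binom kM^{-s/2}W_k$. Together with~\eqref{eq:up}, this yields
$$
|R_k|=O\big(m^{d(r+1)-sM/2}A_J^kW_k\big)=O\big(m^{d(r+1)+sa-sM/2}|f_m|\big).
$$
Altogether, \eqref{eq:rec} gives $|f_m|\leq o(1)|f_m|$ as $m\to\infty$. As $f_m\neq0$, this proves the claim.

Since $A_J\leq\eps_mm^\delta$, the numbers $A_J$ have a common upper bound $A$. Letting $J\to\infty$ in $|f_k|\leq A^kW_k$ finishes the proof.
\end{proof}

\subsection{The series $F_{120}$}
The series $F_{120}$ converges, so Lemma~\ref{lem:gev} says nothing about it directly. We apply the lemma to its Taylor series at the dominant singularity.

\begin{theorem}\label{thm:120trans}
The series $F_{120}$ is not D-algebraic.
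\end{theorem}

\begin{proof}
By Theorem~\ref{thm:120}, the sum $C_R:=\sum_na_n\exp(Rn^{1/3})$ is finite for every $R>0$. In particular, $F_{120}(\rho(1+z))=\sum_na_n(1+z)^n$ is infinitely differentiable on $[-1,0]$. Its Taylor series $f$ at $z=0$ has the coefficients $f_k=\sum_n\binom nka_n$. An algebraic differential equation for $F_{120}$ would give one for $f$.

From $n^k\leq(3k)!\,R^{-3k}\exp(Rn^{1/3})$ and $(3k)!\leq27^kk!^3$, we get $f_k\leq C_R(3/R)^{3k}k!^2$. Since $R$ is arbitrary, $(f_k/k!^2)^{1/k}\to0$.

On the other hand, let $0<\delta<1$ and $n=\lceil k^{3-\delta/2}\rceil$. Theorem~\ref{thm:120} gives $a_n\geq\e^{-k}$ for large $k$. Hence
$$
f_k\geq(n/k)^ka_n\geq\e^{-k}k^{(2-\delta/2)k},
$$
and no bound $f_k\leq A^kk!^{2-\delta}$ can hold. By Lemma~\ref{lem:gev} with $s=2$, the series $f$ is not D-algebraic.
\end{proof}

\subsection{Patterns with a repeated letter}
The Bell numbers $\mathsf{B}_n$ satisfy $\mathsf{B}_n^{1/n}\sim n/(\e\log n)$, see~\cite[Chapter VIII]{fs}. The same estimate holds for five of our patterns.

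\begin{theorem}\label{thm:bell}
For $P\in\{010,011,100,101,110\}$, we have
$$
|\I_n(P)|^{1/n}\sim\frac{n}{\e\log n},
$$
and $F_P$ is not D-algebraic.
\end{theorem}

\begin{remark}
For $P=011$ the second statement is Klazar's theorem~\cite{kla}. The sets $\I_n(101)$ and $\I_n(110)$ are equinumerous with the permutations avoiding the vincular pattern $1$-$23$-$4$~\cite{cor}, for which Elizalde~\cite{eli} gave asymptotic bounds.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:bell}]
There are $m^{n-m}$ inversion sequences that consist of $m$ zeros followed by distinct positive entries. All of them avoid $P$. Taking $m=\lfloor n/\log n\rfloor$ gives the lower bound.

For the upper bound, let $e\in\I_n(P)$. If $P\neq100$, call an entry \emph{extra} when its value occurs earlier in $e$. If $P=100$, call it extra when its value occurs later. Suppose that there are $m$ extra entries. The other entries form a placement of $n-m$ nonattacking rooks on the board with column heights $1,\ldots,n$. The number of such placements is the Stirling number $\mathsf{S}(n+1,m+1)$. We claim that each placement can be completed in at most $\binom{n+m}{m}$ ways.

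If $P=011$, the extra entries are zeros. If $P=110$, an extra entry has no smaller entry after it. If $P=100$, it has no larger entry before it. In these three cases the extra entries are weakly increasing, and the claim follows.

If $P=010$, read $e$ from left to right. Call a value \emph{active} if it has occurred and no larger value has appeared since its first occurrence. An extra entry must have an active value, and it deactivates exactly the smaller active values. It is therefore determined by the preceding entries and by the number of values that it deactivates. Each value is deactivated at most once, so these $m$ numbers have sum at most $n$. This proves the claim for $010$. For $101$, interchange ``larger'' and ``smaller''.

Thus $|\I_n(P)|\leq\sum_{m<n}\binom{n+m}{m}\mathsf{S}(n+1,m+1)$. Fix $\eps>0$. The terms with $m\leq\eps n$ add up to at most $\e^{\eps'n}\mathsf{B}_{n+1}$, where $\eps'\to0$ as $\eps\to0$. Each other term is at most $4^nn^n/m!\leq n^{(1-\eps+o(1))n}$. This proves the asymptotic formula.

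It follows that $(|\I_n(P)|/n!)^{1/n}\sim1/\log n$. This tends to $0$, but is not $O(n^{-\delta})$ for any $\delta>0$. Lemma~\ref{lem:gev} with $s=1$ shows that $F_P$ is not D-algebraic.
\end{proof}

We can now finish the classification. Recall that D-algebraic functions are closed under field operations and composition, see~\cite[Section 6]{bbr}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:old}, \ref{thm:120trans} and~\ref{thm:bell}, only $201$, $210$ and $000$ remain.

Let $\mathcal{L}\in\Q(t)[\partial_t]$ be the Picard--Fuchs operator of the family $Y^2=D(X)$. Thus $\mathcal{L}\neq0$, and $\mathcal{L}D^{-1/2}=\partial_X(\varphi\sqrt D)$ for some $\varphi\in\Q(t)[X,1/D]$. We have $\mathcal{L}\omega_1=0$. The function $\varphi\sqrt D$ expands at infinity in odd powers of $\sqrt X$, and its derivative is $O(X^{-3/2})$, so it vanishes there. All boundary terms at $X=t$ are rational in $t$, because $\sqrt{D(t)}=t(1-t)$. Hence $\mathcal{L}\omega_3\in\Q(t)$. So $\omega_1$ and $\omega_3$ are D-finite. The series $\E$ is D-algebraic by Ramanujan's differential equations. By~\eqref{eq:exact}, the series $F_{201}=F_{210}$ is D-algebraic.

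Work of Andr\'e, the Chudnovskys and Katz implies the following~\cite[Theorem 3]{brs}: if an integer sequence is asymptotic to $c\gamma^nn^{\alpha}$, with $c,\gamma>0$ and $\alpha$ irrational, then its generating function is not D-finite. Since $2\cos(2\pi/\nu)=1/2$ is not an algebraic integer, $\nu$ is irrational. By~\eqref{eq:asy210}, the series $F_{210}$ is not D-finite.

Finally, consider
$$
V(x):=\frac{F_{000}(\ii/x)+F_{000}(-\ii/x)}{2x^2}=\sum_{k\geq0}(-1)^kE_{2k+1}x^{-2k-2}.
$$
This is the formal Laplace transform of $\tanh s$. From $(\e^s+\e^{-s})\tanh s=\e^s-\e^{-s}$, we get
$$
V(x-1)+V(x+1)=\frac1{x-1}-\frac1{x+1}.
$$
Adamczewski, Dreyfus and Hardouin~\cite{adh} proved that a series in $\C((1/x))$ which satisfies a linear difference equation over $\C(x)$, for the shift $x\mapsto x+1$, is either rational or not D-algebraic. The series $V$ diverges, so it is not rational. Hence neither $V$ nor $F_{000}$ is D-algebraic.
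\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks}\label{sec:fin}

The common growth rate of $120$, $201$ and $210$ has a simple explanation. Let $P$ be any pattern whose first letter is greater than its last, and let $W_n(P)$ count the $P$-avoiding words in $\{0,\ldots,n-1\}^n$. Write $n$ zeros followed by $k$ such words, and raise the $i$-th word by $in$. This shows that
$$
W_n(P)^k\leq|\I_{(k+1)n}(P)|\leq W_{(k+1)n}(P).
$$
Both counting sequences are supermultiplicative, so they have the same exponential growth rate. For patterns with three distinct letters, $W_n(P)$ does not depend on $P$~\cite{bur}. The condition $e_i<i$ thus affects only the subexponential factor, and Theorems~\ref{thm:210} and~\ref{thm:120} show how differently it can do so.

Two questions seem natural. Which longer patterns produce a stretched exponential factor? And can formula~\eqref{eq:exact} be refined by the numbers of ascents and of distinct entries, as Lin and Kim~\cite{lk} refined the generating function for $021$?

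\end{document}
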